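# Thin Lie algebras of characteristic two up to the second diamond: the complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a thin Lie algebra of characteristic two with second diamond $L_k$ and $\dim L>(4k+1)/3$. Avitabile, Jurman and Mattarei determined $L/L^k$ when $L/L^6$ is metabelian, and knew of no counterexample to their description without that hypothesis. We remove the hypothesis and keep the dimension bound. It remains true that $k+1$ is a power of two. However, for every such $k\ge 15$ there are exactly three further isomorphism types of $L/L^k$, one of them with three distinct two-step centralizers. We realize all three in infinite-dimensional thin algebras over every field of characteristic two, and show that the dimension bound is sharp.

## 1. Introduction

A graded Lie algebra $L=\bigoplus_{i\ge1}L_i$ over a field $F$ is *thin* if $\dim L_1=2$ and the *covering property* holds: $[u,L_1]=L_{i+1}$ for every nonzero $u\in L_i$. As usual, $L$ is generated by $L_1$. Two-dimensional components are called *diamonds*. We require a diamond other than $L_1$, and the earliest one, $L_k$, is the *second diamond*.

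The quotient $L/L^k$ is a graded Lie algebra of maximal class. It is determined by its *two-step centralizers* [CMN], which are the lines
$$C_i=C_{L_1}(L_i),\qquad 2\le i\le k-2 .$$

### Previous results

In odd characteristic, $L/L^k$ is metabelian once $\dim L$ is large enough [CJ]. In characteristic two, if $L/L^k$ is metabelian and $\dim L$ is large enough, then $k+1$ is a power of two [AJ, M1]. The best known result in the non-metabelian case is the following.

**Theorem 0** (Avitabile, Jurman, Mattarei [AJM]). *Let $F$ have characteristic two, let $\dim L>(4k+1)/3$, and suppose $L/L^k$ is not metabelian. Assume one of the following:*

1. *$L/L^6$ is metabelian;*
2. *$k\ge9$, and $C_4,C_7$ are the first two centralizers different from $C_2$.*

*Then $k+1$ is a power of two. Moreover, there are a basis $x,y$ of $L_1$ and a power of two $\bar q$, with $4\le\bar q\le(k+1)/2$, such that*
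$$C_i=Fx\ \text{ if } i=\bar q \text{ or } i=j\bar q-1\ (j\ge2),\qquad C_i=Fy\ \text{ otherwise.}\tag{1.1}$$

Case 1 is the main theorem of [AJM], Theorem 2.2. Case 2, where the constituent lengths begin with $4,3$, is covered by the same proof; see the end of Section 2 and Section 5.1 there.

This leaves the case where both $C_4$ and $C_6$ differ from $C_2$, so that the constituent lengths begin with $4,2$. For that case [AJM] announces, without proof, that only the lengths $4$ and $2$ occur, and says that no counterexample to its main theorem is known. To my knowledge the case has remained open. The conclusion on $k$ is quoted from [AJM] without the extra hypothesis in [M1], but only the metabelian case is proved there. The recent classification of Nottingham algebras [ACM] assumes characteristic greater than three.

### New results

From now on $F$ is any field of characteristic two.

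**Theorem 1.** *Let $L$ be thin with $k>7$ and $\dim L>(4k+1)/3$. Suppose $C_4\ne C_2$ and $C_6\ne C_2$. Then $k+1$ is a power of two, and $L_1$ has a basis $x,y$ such that*
$$\begin{aligned}
&C_i=Fy &&\text{for } i=2 \text{ and for odd } i,\\
&C_i=Fx &&\text{for even } i\ge4,\ i\ne(k+1)/2,\\
&C_{(k+1)/2}\in\{Fx,\ Fy,\ F(x+y)\}.
\end{aligned}\tag{1.2}$$
*Moreover, the second diamond has infinite type: if $v$ spans $L_{k-1}$, then $[v,x,x]=[v,y,y]=0$ and $[v,x,y]=[v,y,x]$.*

**Theorem 2.**

*(a) Let $k+1\ge16$ be a power of two. Each of the three patterns (1.2) occurs in an infinite-dimensional thin Lie algebra over $F$. The pattern with $C_{(k+1)/2}=Fx$ occurs in uncountably many non-isomorphic ones.*

*(b) For every power of two $c\ge2$ there is a thin Lie algebra with $k+1=6c$, with $C_4=C_6\neq C_2$, and with $\dim L=(4k+1)/3$.*

Thus, without the hypothesis on $L/L^6$, two of the three assertions of [AJM, Theorem 2.2] are false, even in infinite dimension: the list of constituent lengths, and the restriction to two distinct centralizers. The correct unconditional statement is the following.

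**Theorem 3.** *Let $L$ be any thin Lie algebra of characteristic two with $\dim L>(4k+1)/3$. Then $k+1$ is a power of two, and exactly one of the following holds:*

1. *$L/L^k$ is metabelian;*
2. *the centralizers are given by (1.1);*
3. *$k\ge15$ and the centralizers are given by (1.2).*

The first two cases were already known to occur ([CM] and [J, Y, AM]; see [AJM, Section 2]). So for $k=2^s-1\ge15$ there are exactly $s+2$ isomorphism types of $L/L^k$.

The proof of Theorem 1, in Sections 2–6, is self-contained. Its key step is that the centralizers form a palindrome up to the first odd component not centralized by $y$. The use of the derivations $(\operatorname{ad}x)^2$ and $\operatorname{ad}[x,y]$ is suggested by the deflation of [CMN]. Theorem 2 is proved in Section 7. Theorem 0 is used only in Section 8, to deduce Theorem 3.

## 2. Conventions

Operators act on the right and are composed from left to right. We write $\operatorname{ad}a$ for $u\mapsto[u,a]$. For a basis $x,y$ of $L_1$, we also write $x,y$ for $\operatorname{ad}x,\operatorname{ad}y$. Thus $uxy=[u,x,y]=[[u,x],y]$.

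In characteristic two the square of a derivation is a derivation. Hence
$$X=x^2,\qquad Y=xy+yx=\operatorname{ad}[y,x],\qquad T=yX+Xy=\operatorname{ad}[y,x,x]$$
are derivations. For a derivation $D$ we have $\operatorname{ad}(aD)=[\operatorname{ad}a,D]$. The $i$-fold commutator of an operator $W$ with $D$ equals $\sum_l\binom il D^lWD^{i-l}$.

Let $\nu(a)$ be the largest power of two dividing the positive integer $a$. By Lucas' theorem:

* **(B1)** If $c$ is a power of two dividing $a$, then $\binom{a-1}{c-1}$ is odd.
* **(B2)** If $c=\nu(a)$, then $\binom{a-1}{c}$ is even and $\binom{a+c-1}{c}$ is odd.

We use two consequences of the covering property without comment.

* If $L_{i+1}\neq0$, then an element of $L_i$ killed by both $x$ and $y$ is zero.
* If a nonzero element of $L_i$ is killed by one of $x,y$, then its image under the other spans $L_{i+1}$.

An element said to span a component may be zero, if the component is zero.

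**Lemma 2.1.** *Let $k>3$ and $C_2=Fy$.*

*(a) We have $y^2=0$ and $L_3y=0$.*

*(b) If $L_{k+1}\ne0$, then $L_{k+1}=L_ky$ is one-dimensional and $\dim L_{k+2}\le1$.*

*(c) Suppose $u$ spans $L_j$, $uy=0$, and $uY^aX=0$ for $0\le a<d$. Then, for $0\le a\le d$, the elements $uY^a$ and $uY^ax$ span $L_{j+2a}$ and $L_{j+2a+1}$ respectively.*

*Proof.* (a) The derivation $y^2$ kills both generators. Also $0=[y,x]Y=[y,x,x,y]$.

(b) Let $v$ span $L_{k-1}$. Then $vy\ne0$ and $vyy=0$, so $vyx$ spans $L_{k+1}$. Hence $x$ kills a nonzero element of $L_k$, and therefore $L_{k+1}=L_ky$. This component is killed by $y$, so $\dim L_{k+2}\le 1$.

(c) Since $Y$ commutes with $y$, we have $uY^ay=0$ and $uY^axy=uY^{a+1}$. Now use induction on $a$. ∎

## 3. The palindrome

Throughout Sections 3–6 we assume the hypotheses of Theorem 1. Choose $x,y$ with $C_2=Fy$ and $C_4=Fx$.

**Lemma 3.1.** *We have $C_6=Fx$ and $X^2=0$. Moreover, for $u\in L$,*
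$$ux=0\quad\Longrightarrow\quad u\,yXyX=0.\tag{3.1}$$

*Proof.* The components $L_5=L_4y$ and $L_7=L_6y$ are killed by $y$. The element $e=[y,x,x,x]$ spans $L_4$, and $eyx$ spans $L_6$. Since $ex=0$, we have $0=[e,e]=eyx^3$. So $eyx^2\in L_7$ is killed by $x$ and $y$, and is zero. Thus $C_6=Fx$.

The derivation $X^2$ kills $x$ and $y$, so $X^2=0$. Next, $T$ kills $y$ because $L_3y=0$. It maps $x$ into $L_4$, and $L_4T=0$ because $x$ kills $L_4$ and $L_6$. Hence the derivation $T^2=yXyX+XyXy$ is zero, which gives (3.1). ∎

Since $\dim L>k+2$, we have $L_{k+1}\neq0$. So $y$ kills neither $L_{k-1}$ nor $L_k$, by Lemma 2.1(b). Let $n\ge1$ be least such that $L_{2n+1}y\ne0$. Then
$$9\le 2n+1\le k .$$

For $2\le i\le n$ we define elements $f_i$ spanning $L_{2i-1}$ and $e_i=f_ix$ spanning $L_{2i}$. Start with $f_2=[y,x,x]$. For $i<n$, put $f_{i+1}=e_ix$ if this is nonzero, and $f_{i+1}=e_iy$ otherwise. Then $f_iy=0$ for all these $i$, and
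$$e_ix=\alpha_if_{i+1},\qquad e_iy=\beta_if_{i+1}\qquad(2\le i<n),$$
where either $(\alpha_i,\beta_i)=(0,1)$ or $\alpha_i=1$. We have $\alpha_2=\alpha_3=0$. For $2\le i<n$ it follows that
$$f_iX=\alpha_if_{i+1},\quad f_iY=\beta_if_{i+1},\quad e_iX=\alpha_ie_{i+1},\quad e_iY=\beta_ie_{i+1}.\tag{3.2}$$

Since $\operatorname{ad}e_2=[X,Y]$ and $\operatorname{ad}f_2=T$, we have
$$\begin{aligned}
X_i&:=\operatorname{ad}(e_2Y^{i-1})=\sum_l\tbinom il Y^lXY^{i-l}&&(i\ge1),\\
T_i&:=\operatorname{ad}(f_2Y^{i})=\sum_l\tbinom il Y^lTY^{i-l}&&(i\ge0).
\end{aligned}\tag{3.3}$$

Finally, put
$$v=e_n,\qquad z_0=vxy,\qquad z_a=z_0Y^a .$$
By the choice of $n$ we have $z_0\ne0$. Also $z_ay=0$ for all $a$.

**Lemma 3.2.**

*(a) For $i,j\ge2$, the bracket $[f_i,f_j]$ is $0$ if $i+j\le n+1$, and is $z_0$ if $i+j=n+2$.*

*(b) We have $(\alpha_i,\beta_i)=(\alpha_{n+1-i},\beta_{n+1-i})$ for $2\le i<n$. Moreover $n=2m-1$ is odd, with $m\ge3$.*

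*(c) We have $L_{k+3}\ne0$. The element $z_0$ spans $L_{2n+2}$, and $vX=z_0X=0$ and $z_1\neq0$.*

*(d) Write $vyx=\lambda z_0$. If $\lambda=0$ then $vy=0$. If $\lambda\ne0$ then $k=2n+1$.*

*Proof.* The bracket $[f_i,f_2]=f_iXy$ is $0$ for $i<n$ and is $z_0$ for $i=n$. Suppose $[f_i,f_j]=0$ with $2\le i,j<n$. Applying $X$ and $Y$ gives
$$\alpha_i[f_{i+1},f_j]=\alpha_j[f_i,f_{j+1}],\qquad \beta_i[f_{i+1},f_j]=\beta_j[f_i,f_{j+1}].$$
So these two brackets are both zero or both nonzero. If they are nonzero, our normalization forces them to be equal, and forces $(\alpha_i,\beta_i)=(\alpha_j,\beta_j)$. Induction on $i+j$ now gives (a) and the symmetry in (b). Since $[f_i,f_i]=0$, part (a) shows that $n$ is odd.

Consequently $k\ge11$, and so $\dim L>k+4$. By Lemma 2.1(b), $\dim L/L^{k+3}\le k+4$. Hence $L_{k+3}\ne0$.

The element $u=[f_m,e_m]\in L_{2n+1}$ satisfies $ux=\alpha_mz_0$ and $uy=\beta_mz_0$. So $u\ne0$, and $z_0$ spans $L_{2n+2}$. As $z_0y=0$, we have $z_0x\ne0$. Since $vXx=f_nX^2=0$, we get $vX=0$.

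By (b), $\alpha_{n-1}=0$. Thus $e_{n-1}x=0$ and $z_0=e_{n-1}yXy$, and (3.1) gives $z_0X=0$. By Lemma 2.1(c), $z_1$ spans $L_{2n+4}\neq0$. This proves (c).

If $\lambda=0$, then $x$ and $y$ both kill $vy$, so $vy=0$. If $\lambda\ne0$, then $vy\neq0$. In that case $y$ kills $vy$ but not $vx$, so $L_{2n+1}$ is a diamond. ∎

## 4. The case where some $\alpha_i$ equals $1$

Let $Q$ be the least index with $\alpha_Q=1$. By Lemma 3.2(b) we have $4\le Q\le m$, and the largest such index is $R=n+1-Q$. Put
$$Z=Y+\beta_QX .$$
This derivation kills $e_Q,f_Q,e_R,f_R$. It sends $e_i\mapsto e_{i+1}$ and $f_i\mapsto f_{i+1}$ whenever $\alpha_i=0$. Since $[X,Z]=[X,Y]$,
$$\sum_l\tbinom il Z^lXZ^{i-l}=\begin{cases}\operatorname{ad}e_{i+1}&\text{if }1\le i<Q,\\ 0&\text{if }i=Q.\end{cases}\tag{4.1}$$

Apply the case $i=Q$ to $e_R$:
$$0=e_RXZ^Q=e_{R+1}Z^Q=vZ^2=(1+\lambda)z_1 .$$
Hence
$$\lambda=1,\qquad k=2n+1,\qquad vY=0.\tag{4.2}$$

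**Lemma 4.1.** *The number $Q$ is even. If $Q=m$, then $Q$ is a power of two.*

*Proof.* Suppose $c=\nu(Q)<Q$, and put $i=(Q+c)/2$. Then $i<Q$ and $c$ divides $i$. By (4.1) and (B1),
$$0=[e_i,e_i]=\tbinom{i-1}{Q-i}e_{Q+1}Z^{c-1}=\tbinom{i-1}{c-1}e_{Q+1}Z^{c-1}=e_{Q+1}Z^{c-1}.$$
This is impossible if $c=1$. It is also impossible if $Q=m$, since the right side is then $e_{Q+c}\ne0$. ∎

**Lemma 4.2.** *We have $Q=m$.*

*Proof.* Suppose $Q<m$, so that $Q<R$. Let $Q+\ell\le R$ be the next index after $Q$ at which $\alpha$ equals $1$. By symmetry, $\alpha_i=0$ for $R-\ell<i<R$.

Since $X^2=0$, we have $\ell\ge2$. By (4.1), $0=[e_Q,e_Q]=e_{Q+1}Z^{Q-1}$, and so $\ell<Q$.

*Step 1: $\ell$ is even.* For $1\le a\le\ell$ we have $[f_{Q+a},f_{R+1-a}]=z_0$. To this equation apply $Z$ if $a=1$, apply $Y$ if $1<a<\ell$, and apply $Y+\beta_{Q+\ell}X$ if $a=\ell$. Writing $t_a=[f_{Q+a+1},f_{R+1-a}]$, we obtain
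$$t_1=z_1,\qquad t_{a-1}+t_a=z_1\quad(1<a<\ell),\qquad t_{\ell-1}=z_1 .$$
The sum of these equations is $\ell z_1=0$. So $\ell$ is even.

As $Q$ is also even, $\ell\le Q-2$. Therefore $k+1=2(Q+R)\ge4Q+2\ell\ge6\ell+8$, and
$$\dim L\ge k+2\ell+3.\tag{4.3}$$

*Step 2: $z_aX=0$ for $0\le a<\ell$.* Let $a$ be a least counterexample, so that $1\le a\le\ell-1\le Q-3$. Put $w_0=vx$ and $w_{b+1}=z_bx$. For $b\le a$ we have $w_bx=0$ and $w_by=z_b$, hence $w_bY=w_{b+1}$. By (3.3) and the minimality of $a$,
$$[z_0,f_{a+2}]=z_aXy,\qquad [z_0,e_{a+1}]=z_aX .$$

By Lemma 3.2(a), $f_{a+2}$ commutes with $f_m$ and $f_{m+1}$, and hence with $z_0=[f_m,f_{m+1}]$. So $z_aXy=0$. Since $vY=vX=0$, we also have
$$z_aXx=w_{a+1}X=[v,x]Y^{a+1}X=[v,f_{a+2}X]=0 .$$
Thus $z_aX$ is a nonzero central element of degree $k+2a+3$, and $L_{k+2a+4}=0$. Lemma 2.1(c) gives $\dim L\le k+2a+6$. By (4.3) we must have $a=\ell-1$, which is odd.

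Now $f_nX=w_0$, $f_nYX=w_1$ and $f_nY^2=0$. So (3.3) gives $[f_n,e_{a+1}]=(1+a)w_a=0$. It also gives $[f_2,e_{a+1}]=0$, because $a+2<Q$. Hence $z_aX=[[f_2,f_n],e_{a+1}]=0$, a contradiction.

*Step 3: $z_\ell=0$.* By Step 2, $z_aZ=z_{a+1}$ for $a<\ell$. Applying powers of $Z$ to $[f_Q,f_{R+1}]=z_0$ and to $[f_{Q+1},f_R]=z_0$ gives
$$[f_Q,f_{R+b}]=z_{b-1}\quad(1\le b\le\ell),\qquad [f_{Q+\ell},f_R]=z_{\ell-1}.\tag{4.4}$$

Note that $R+\ell<n$. Applying $X$ to the first group of equations gives $[f_{Q+1},f_{R+b}]=0$ for $1\le b\le\ell$. Repeated application of $Z$ then gives $[f_{Q+a},f_{R+b}]=0$ for $a,b\ge1$ with $a+b\le\ell+1$. In particular $[f_{Q+\ell},f_{R+1}]=0$.

So applying $X$ to the last equation of (4.4) yields $[f_{Q+\ell+1},f_R]=0$. Applying $Z$ to that same equation of (4.4) now yields $z_\ell=[f_{Q+\ell}Z,f_R]=0$.

Steps 2 and 3 and Lemma 2.1(c) give $\dim L\le k+2\ell+2$. This contradicts (4.3). ∎

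So $k+1=4Q$ is a power of two, and $Q$ is the only index with $\alpha_Q=1$. The exceptional centralizer is $C_{2Q}=F(y+\beta_Qx)$. After rescaling $x$, it is $Fy$ or $F(x+y)$. Together with $vX=0$ and (4.2), this proves Theorem 1 in the present case.

## 5. The case where all $\alpha_i$ vanish

Now $f_i=f_2Y^{i-2}$ and $e_i=e_2Y^{i-2}$ for $2\le i\le n$.

We first show by induction that $z_aX=0$ for $0\le a\le m-3$. For $a\ge1$, equation (3.3) and the inductive hypothesis give $z_aX=[z_0,e_{a+1}]$. Since $m+1+a<n$, equation (3.3) also shows that $e_{a+1}$ commutes with $f_m$ and $f_{m+1}$. Hence it commutes with $z_0$, as required. Lemma 2.1(c) now gives:
$$z_a \text{ spans } L_{2n+2+2a}\ \text{ and }\ z_ax \text{ spans } L_{2n+3+2a},\qquad 0\le a\le m-2.\tag{5.1}$$

Next, $f_iT=0$ for $i<n$, while $f_nT=z_0$, $f_nYT=\lambda z_1$ and $f_nY^2=0$. So for $2\le i,j\le n$ with $a=i+j-n-2\ge1$, equation (3.3) gives
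$$[f_i,f_j]=\left(\tbinom{j-2}{a}+\lambda\tbinom{j-2}{a-1}\right)z_a.\tag{5.2}$$

Suppose $\lambda\ne0$, so that $k=2n+1$. Taking $i=j=m+1$ in (5.2) gives $(m-1+\lambda)z_1=0$. Hence $\lambda$ lies in the prime field, so $\lambda=1$.

Suppose further that $c=\nu(n+1)<n+1$. Then $c\ge2$ and $n+1\ge3c$. Take $i=j=(n+1+c)/2$ in (5.2). By (B1),
$$0=\tbinom{i-1}{c-1}z_{c-1}=z_{c-1}.$$
Since $c-1\le m-2$, statement (5.1) gives $\dim L\le k+2c\le(4k+1)/3$, a contradiction.

So if $\lambda\neq0$, then $k+1$ is a power of two and Theorem 1 holds with $C_{(k+1)/2}=Fx$. It remains to exclude $\lambda=0$.

## 6. Exclusion of $\lambda=0$

Assume that all $\alpha_i$ vanish and that $\lambda=0$. Then $vy=0$ and $k>2n+1$. We show that $L$ can have no second diamond at all. Put $q=n-1\ge4$, an even number.

First, $q$ is a power of two. Otherwise $c=\nu(q)\le q/3\le m-2$, and (5.2) and (B2) give
$$z_c=[f_n,f_{c+2}]=[f_{c+2},f_n]=\tbinom{q-1}{c}z_c=0 .$$
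By (5.1) there would then be no second diamond.

We have $e_iX=f_iX=0$ for $2\le i\le q$, and $f_2Y^q=vy=0$. By (3.3) these give the operator identities
$$[X_i,X]=0\ \ (1\le i\le q-1),\qquad [T_i,X]=0\ \ (0\le i\le q-2),\qquad TY^q=Y^qT.\tag{6.1}$$

A *run of length $h\ge2$* is a sequence $a_1,b_2,a_2,\dots,b_h,a_h$ of elements spanning consecutive components of degree less than $k$, such that
$$a_ix=0,\qquad b_{i+1}=a_iy,\qquad a_{i+1}=b_{i+1}x\qquad(1\le i<h).$$
Put $b_{h+1}=a_hy$. In a run we have

* $a_iY=a_{i+1}$ for $i<h$;
* $b_iY=b_{i+1}$ for $2\le i\le h$;
* $b_iX=b_iT=0$ for $2\le i<h$.

The run is *closed* if $a_hy=0$. Its *exit* $g=a_hx$ then spans the next component, which therefore also has degree less than $k$. For example, $e_2,f_3,e_3,\dots,f_n,e_n$ is a closed run of length $q$.

**Lemma 6.1.** *Let $g$ be the exit of a closed run of length $h$. Let $d\ge0$ and $c=\nu(d+1)$.*

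*(a) If $c\le h-2$ and $c+d\le q-1$, then $gY^dX=0$.*

*(b) If $c\le h-2$ and $c+d\le q-2$, then $gyY^dX=0$.*

*(c) We have $gY^q=gyY^{q-2}T$.*

*(d) Exactly one of $gx$ and $gy$ is nonzero.*

*Proof.* We have $b_hX=g$, $b_hT=gy$ and $b_hY=0$. For (a) and (b), put $u=b_{h-c}$, so that $uX=0$. By (B2), $\binom{c+d}{c}$ is odd. Hence $uX_{c+d}=gY^d$ and $uT_{c+d}=gyY^d$. Now apply (6.1).

For (c), apply $TY^q=Y^qT$ to $a_{h-1}$, using $a_{h-1}T=g$ and $a_{h-1}Y^2=gy$.

For (d), at least one of $gx,gy$ is nonzero, since $\deg g<k$. Also $gxx=b_hX^2=0$, and $gyX=a_{h-1}yXyX=0$ by (3.1). If both $gx$ and $gy$ were nonzero, then each of $gxy$ and $gyx$ would span $L_{\deg g+2}$. That component would be killed by both $y$ and $x$, contradicting $L_{k+2}\ne0$. ∎

**Lemma 6.2.** *Every closed run of length $q$ is followed, in higher degrees, by another closed run of length $q$.*

*Proof.* Let $g$ be the exit. If $d+1<q$, then $c=\nu(d+1)$ satisfies $c\le q/2\le q-2$ and $d+1+c\le q$. So Lemma 6.1(a) gives
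$$gY^dX=0\qquad(0\le d\le q-2).\tag{6.2}$$

Start a new sequence with $a_1=gx$ if $gy=0$, and with $a_1=g$ if $gx=0$. In both cases $a_1$ spans a component of degree less than $k$, and $a_1x=0$. Put $b_{i+1}=a_iy$ and $a_{i+1}=b_{i+1}x$. As long as $a_ix=0$, these two elements span the next two components.

Since $L$ has a second diamond, there is a least $\ell\ge2$ with $G:=a_\ell x\ne0$. We obtain a run of length $\ell$. It suffices to prove that $\ell\ge q$ and $a_qy=0$.

*Case $gy=0$.* Here $gY^{i-1}=b_i$ for $2\le i\le\ell+1$. Since $b_\ell X=G\ne0$, equation (6.2) gives $\ell\ge q$. By Lemma 6.1(c), $a_qy=gY^q=0$.

*Case $gx=0$.* Here $gY^{i-1}=a_i$ for $i\le\ell$, and $gyY^{i-2}=b_i$ for $2\le i\le\ell+1$. If $\ell\ge q$, then Lemma 6.1(c) reads $a_qY=b_qT=a_qxy$. So $a_qyx=0$, and hence $a_qy=0$.

Suppose instead that $\ell<q$. By (6.2), $Gx=a_\ell X=0$. Hence $p=Gy$ spans its component, whose degree is at most $k+1$. We have $py=0$, and $pX=a_{\ell-1}yXyX=0$ by (3.1). Since $L_{k+3}\ne0$, Lemma 2.1(c) shows that $px$ and $pY$ are nonzero.

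Write $b_{\ell+1}x=\mu p$. Then
$$a_\ell Y=(1+\mu)p,\qquad b_{\ell+1}Y=0,\qquad b_{\ell+1}X=\mu\,px,\qquad b_{\ell+1}T=\mu\,pY .$$
With $r=q-\ell$, Lemma 6.1(c) becomes
$$(1+\mu)\,pY^{r}=b_{\ell+1}Y^{r-1}T .$$
For $r=1$ this says $(1+\mu)pY=\mu\, pY$, which is impossible. Therefore $\ell\le q-2$ and $(1+\mu)pY^r=0$.

If $\ell$ were even, Lemma 6.1(b) with $d=\ell-2$ would give $G=b_\ell X=0$. So $\ell$ is odd, and Lemma 6.1(b) with $d=\ell-1$ gives $b_{\ell+1}X=0$. Hence $\mu=0$. It follows that $pY^r=0$ and $b_{\ell+1}=0$. Thus the new run is closed, with exit $G$.

We have $gyY^{\ell-2}X=G\ne0$ and $\nu(\ell-1)\le q-2$. Lemma 6.1(b) therefore forces $\nu(\ell-1)+\ell-2>q-2$. Hence $r<\nu(\ell-1)$, and so $r\le\ell-2$. For $0\le d<r$ we get
$$\nu(d+1)\le\ell-2,\qquad \nu(d+1)+d<2r\le q-2 .$$
So Lemma 6.1(b), applied to the new closed run, gives $pY^dX=0$ for $0\le d<r$. As $pY^r=0$, Lemma 2.1(c) shows that $L$ has no second diamond, a contradiction. ∎

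Lemma 6.2 produces runs of arbitrarily large degree, although all runs lie below degree $k$. This excludes $\lambda=0$ and completes the proof of Theorem 1. ∎

## 7. Examples: proof of Theorem 2

Let $F[\eta]$ be the algebra with $\eta^2=0$. In characteristic two, $\partial_\eta$ is a derivation of it.

For a power of two $N$, let $O_N$ be the divided power algebra with basis $t^{(i)}$, $0\le i<N$. Its product is $t^{(i)}t^{(j)}=\binom{i+j}{i}t^{(i+j)}$, and it has the derivation $\partial_t\colon t^{(i)}\mapsto t^{(i-1)}$. Basis symbols with indices out of range are zero. Derivations of these commutative algebras are written on the left.

### 7.1. The pattern $C_{(k+1)/2}=Fx$

This is a variant of Young's construction of thin algebras from algebras of maximal class [Y]; see also [ACM].

Let $P$ be a graded Lie algebra with elements $A$ of degree $1$ and $D$ of degree $2$. Form
$$\widehat P=(P\otimes F[\eta])\rtimes F\partial_\eta,\qquad \deg\eta=-1,\quad \deg\partial_\eta=1.$$
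Let $L$ be the subalgebra generated by the degree-one elements
$$x=A+D\eta,\qquad y=\partial_\eta .$$
Then $[x,y]=D$, and for $p\in P$,
$$px=[p,A]+[p,D]\eta,\qquad py=0,\qquad (p\eta)x=[p,A]\eta,\qquad(p\eta)y=p.\tag{7.1}$$

Let $q=(k+1)/2\ge8$. Take for $P$ an infinite-dimensional graded Lie algebra of maximal class with exactly two distinct two-step centralizers, first $FA$ and then $FD$, where $FD$ first occurs in degree $q$. There are uncountably many such algebras ([CMN, Section 9]; see also [M2]). An explicit one is generated by $D=\partial_t$ and $A=t^{(q-1)}\partial_t\otimes s$ inside $O_q\partial_t\otimes F[s]$.

The algebra $P$ has a basis $D,\ p_1=A,\ p_2,\ p_3,\dots$ such that, for each $i$, one of $[p_i,A]$ and $[p_i,D]$ is $p_{i+1}$ and the other is zero. Let $I$ be the set of $i$ with $[p_i,A]\ne0$. It determines $P$, and $\min I=q$. It contains no two consecutive integers, because $(\operatorname{ad}A)^2=0$.

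This basis is homogeneous in $A$ and $D$ separately. So we may regrade $P$ by $\deg A=1$ and $\deg D=2$.

By (7.1), $L$ has the basis $x,y,D,p_2$ together with $p_i\eta$ and $p_i$ for $i\ge3$. Its diamonds after $L_1$ are the spaces $\langle p_i,\,p_{i+1}\eta\rangle$ with $i\in I$. Such a diamond is spanned by $(p_i\eta)y$ and $(p_i\eta)x$, and
$$p_ix=p_{i+1},\qquad p_iy=0,\qquad (p_{i+1}\eta)x=0,\qquad (p_{i+1}\eta)y=p_{i+1}.$$
Hence the covering property holds at the diamonds. At one-dimensional components it is automatic, as $L_1$ generates $L$. So $L$ is thin.

The second diamond has degree $\deg p_q=2q-1=k$. Below it, $y$ kills $D$ and every $p_i$, while $x$ kills $p_i\eta$ for $3\le i<q$. This is the required pattern.

The degrees of the diamonds determine $I$. So we obtain uncountably many isomorphism types.

### 7.2. The patterns $C_{(k+1)/2}=Fy$ and $F(x+y)$

Let $Q=(k+1)/4\ge4$. Give $B=O_Q\otimes F[\eta]$ the Poisson bracket
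$$\{f,g\}=\partial_tf\,\partial_\eta g+\partial_\eta f\,\partial_tg .$$
For $j\ge1$, let $K_j$ be a copy of $B$ if $j$ is odd, and a copy of $B/F1$ if $j$ is even. Write $f[j]$ for the image of $f\in B$ in $K_j$. On $K=\bigoplus_{j\ge1}K_j$ define
$$\bigl[f[i],g[j]\bigr]=\begin{cases}(fg)[i+j]&\text{if $i$ and $j$ are both odd,}\\ \{f,g\}[i+j]&\text{otherwise.}\end{cases}$$
Brackets of this kind occur in the non-alternating Hamiltonian algebras of [L]. We check the axioms directly.

The bracket is well defined and symmetric. It is alternating because $\{f,f\}=0$ and $f^2\in F1$ for all $f\in B$. With at most one odd index, the Jacobi identity is that of the Poisson bracket. With two odd indices it is the Leibniz rule. With three odd indices it reads
$$\{fg,h\}+\{gh,f\}+\{hf,g\}=0,$$
which holds because each term of the Leibniz expansion occurs twice.

The operators $\partial_\eta$, $\eta\partial_t$ and $\partial_t=[\partial_\eta,\eta\partial_t]$ span a Lie algebra $H$. They are derivations of both the product and the Poisson bracket of $B$. For $\eta\partial_t$ and the Poisson bracket, the discrepancy is $2\,\partial_tf\,\partial_tg=0$. So we may form $K\rtimes H$.

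Put $u_{2i+\epsilon}=t^{(i)}\eta^\epsilon$ for $0\le i<Q$ and $\epsilon\in\{0,1\}$. The algebra $K\rtimes H$ is graded by $\deg\partial_\eta=\deg\eta\partial_t=1$, $\deg\partial_t=2$, and
$$\deg u_r[2a+1]=a(4Q-3)+2Q-r,\qquad \deg u_r[2a]=a(4Q-3)+3-r .$$

Let $\omega=u_{2Q-1}$ and $\gamma\in\{0,1\}$. Let $L$ be the subalgebra generated by the degree-one elements
$$x=\partial_\eta+\omega[1],\qquad y=\eta\partial_t+\gamma\,\omega[1].$$
We have
$$[x,y]=\partial_t+\gamma\,u_{2Q-2}[1],\qquad [x,y]x=u_{2Q-3}[1],\qquad [x,y]y=0 .$$

In $B$ we have $u_r\omega=0$ for $r>0$. Also $\{u_1,\omega\}=u_{2Q-3}$, $\{u_2,\omega\}=u_{2Q-2}$, and $\{u_r,\omega\}=0$ for $r\ge3$. So, for odd $j$, the generators act as follows.

| element | image under $x$ | image under $y$ |
|---|---|---|
| $u_0[j]$ | $u_{2Q-1}[j+1]$ | $\gamma\,u_{2Q-1}[j+1]$ |
| $u_2[j+1]$ | $u_{2Q-2}[j+2]$ | $u_1[j+1]+\gamma\,u_{2Q-2}[j+2]$ |
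| $u_1[j+1]$ | $u_{2Q-3}[j+2]$ | $\gamma\,u_{2Q-3}[j+2]$ |
| any other $u_r[i]$, $r$ odd | $u_{r-1}[i]$ | $0$ |
| any other $u_r[i]$, $r>0$ even | $0$ | $u_{r-1}[i]$ |

Thus, from degree $3$ on, the components of $L$ are as follows, for $j=1,3,5,\dots$ in turn. First come one-dimensional components spanned by
$$u_{2Q-3}[j],\ \dots,\ u_0[j],\ u_{2Q-1}[j+1],\ \dots,\ u_2[j+1].$$
Then comes the diamond $\langle u_1[j+1],\,u_{2Q-2}[j+2]\rangle$.

The pairing of this diamond with $L_1$ has the invertible matrix $\left(\begin{smallmatrix}1&\gamma\\0&1\end{smallmatrix}\right)$. So $L$ is thin and infinite-dimensional, with second diamond in degree $4Q-1=k$. The table gives (1.2) with $C_{2Q}=F(y+\gamma x)$. This proves Theorem 2(a).

### 7.3. Sharpness of the bound

Let $c\ge2$ be a power of two and put $n=3c-1$. Let $P$ have the basis $D,\ g_0,\dots,g_n,\ h_0,\dots,h_{c-1}$, with degrees
$$\deg D=2,\qquad \deg g_i=2i+1,\qquad \deg h_a=2n+2+2a.$$
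Define a symmetric product by
$$[g_i,D]=g_{i+1},\qquad[h_a,D]=h_{a+1},\qquad[g_i,g_j]=\tbinom ja h_a\quad\text{if } 0\le a=i+j-n<c,$$
with all other products zero.

The last rule is indeed symmetric. For $a<c$, the value of $\binom ia$ modulo two depends only on $i$ modulo $c$. Here $i\equiv a-1-j\pmod c$, and $\binom{a-1-j}{a}=\pm\binom ja$.

Pascal's rule shows that $D$ acts as a derivation; at the boundary $i=n$ one uses $\binom j{j+1}=0$. All triple products of the $g_i$ and $h_a$ vanish, so the Jacobi identity holds. Since $D$ kills $[g_i,g_i]$, that element lies in $Fh_{c-1}$.

Form $\widehat P$ as in 7.1 and factor out the central element $h_{c-1}\otimes1$. The quotient is alternating, hence a Lie algebra. Let $L$ be generated in it by $x=g_0+D\eta$ and $y=\partial_\eta$. By (7.1), the successive components of $L$ are spanned by
$$\{x,y\},\ D,\ g_1,\ g_2\eta,\ g_2,\ \dots,\ g_n\eta,\ \{g_n,h_0\eta\},\ h_0,\ h_1\eta,\ \dots,\ h_{c-2},\ h_{c-1}\eta .$$
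As in 7.1, $L$ is thin, with $C_2=Fy$ and $C_4=C_6=Fx$. We have $k=2n+1=6c-1$ and $\dim L=k+2c=(4k+1)/3$. This proves Theorem 2(b). ∎

## 8. Proof of Theorem 3

**The non-metabelian case.** If $L/L^6$ is metabelian, apply Theorem 0. Suppose it is not. Since $L/L^5$ is always metabelian, we have $k\ge6$. We may choose a basis $x,y$ with $C_2=C_3=Fy$ and $C_4=Fx$.

Put $e=[y,x,x,x]$. Then $ey$ spans $L_5$ and is killed by $y$, so $eyx$ spans $L_6$ and $k\ge7$. There are three possibilities.

* If $k=7$, the centralizers are given by (1.1) with $\bar q=4$.
* If $k>7$ and $C_6\ne Fy$, apply Theorem 1.
* If $k>7$ and $C_6=Fy$, then $eyx^2$ spans $L_7$. Since $0=[e,e]=eyx^3$, we get $k\ge9$ and $C_7=Fx$. Apply case 2 of Theorem 0.

**The metabelian case.** Here the conclusion is due to [AJ, M1]. We include their kind of argument only to confirm that our dimension bound suffices.

Assume $k>3$ and $C_2=Fy$. Put $y_i=[y,x,\dots,x]$ with $i$ copies of $x$, and $v=y_{k-2}$. Then $[y_i,y_j]$ is $0$ for $i+j<k-2$, and is $vy\ne0$ for $i+j=k-2$. So $k=2s+1$ is odd, and the dimension bound gives $L_{k+1}\ne0$.

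By Lemma 2.1(b), $z=vxy$ spans $L_{k+1}$. The relation $0=[y_s,y_s]=s\,vyx+vxy$ shows that $s$ is odd and $vyx=z$.

By induction on $j$, for $0\le j\le s-3$ we have
$$zx^jy=[vy,y_{j+1}]=[[y_s,y_{s-1}],y_{j+1}]=0 .$$
Hence $zx^j$ spans $L_{k+1+j}$ for $j\le s-2$.

Suppose $c=\nu(k+1)<k+1$, so that $4\le c\le(k+1)/3\le s$. Put $i=(k+c-3)/2$; then $c$ divides $i+2$. By (B1),
$$0=[y_i,y_i]=\left(\tbinom{i}{k-2-i}+\tbinom{i}{k-1-i}\right)zx^{c-2}=\tbinom{i+1}{c-1}zx^{c-2}=zx^{c-2}.$$
Then $\dim L\le k+c\le(4k+1)/3$, a contradiction. So $k+1$ is a power of two.

Finally, the listed patterns differ in which of the $C_i$ coincide. They therefore give pairwise non-isomorphic quotients. ∎
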